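\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uN}{\underline{N}}
\newcommand{\Sy}{\mathsf{S}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Kazhdan--Lusztig positivity of chromatic nonsymmetric polynomials]{Chromatic nonsymmetric polynomials of Dyck graphs are Kazhdan--Lusztig positive}
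\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05C15, 20C08}

\begin{abstract}
Tewari, Wilson and Zhang proved that the chromatic nonsymmetric polynomial of a Dyck graph is slide-positive, and found that it need not be key-positive. We show that it has nonnegative, palindromic and unimodal coefficients in the Kazhdan--Lusztig basis of the polynomial representation of the affine Hecke algebra, and that every element of this basis is itself slide-positive. The basis contains the Schur polynomials, so the result strengthens both slide-positivity and the Schur-positivity theorem of Shareshian and Wachs. We deduce that the key-positivity conjecture of Haglund and Wilson holds in $r$ variables exactly when $r\leq 4$. We also obtain Demazure atom positivity for all Dyck graphs that lack either a clique or an independent set of size four.
\end{abstract}

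\maketitle

\section{Introduction}\label{sec:intro}

Stanley's chromatic symmetric function \cite{Stanley} records the sizes of the color classes in the proper colorings of a graph. Shareshian--Wachs \cite{SW} refined it by a parameter $t$. Extending work of Gasharov \cite{Gasharov}, they proved that the refinement is Schur-positive for natural unit interval graphs, also called \emph{Dyck graphs}. Positivity in the elementary basis was proved by Hikita \cite{Hikita-SS} at $t=1$, and coefficientwise in the recent preprint \cite{OpenAI}.

Haglund--Wilson \cite{HW} attached a nonsymmetric analogue $\X_D(x_1,\dots,x_r;t)$ to each partial Dyck path $D$, and conjectured that it is key-positive. Key polynomials include the Schur polynomials, so this would have lifted the Shareshian--Wachs theorem. Tewari--Wilson--Zhang \cite{TWZ} found counterexamples, and proved that $\X_D$ is positive in the slide basis of Assaf--Searles \cite{AS}. Their theorem lifts the expansion in fundamental quasisymmetric functions but not the Schur expansion, and they asked about bases coarser than slides. We know of no later positivity theorem for $\X_D$ in such a basis.

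We show that a suitable replacement for the key polynomials is the Kazhdan--Lusztig basis $\{\C_a\}$ of the polynomial representation of the affine Hecke algebra. Knop \cite{Knop} studied this basis in connection with nonsymmetric Macdonald polynomials. Our main result, Theorem~\ref{thm:main}, says that for every $D$
\[
\X_D\in\sum_{a}\N[t]\,\C_a
\qquad\text{and}\qquad
\C_a\in\sum_{b}\N[t^{\pm1}]\,\F_b ,
\]
where the $\F_b$ are the slide polynomials, and that the coefficients in the first expansion are palindromic and unimodal. Every Schur polynomial in $x_1,\dots,x_r$ is one of the $\C_a$. Thus one statement contains the slide-positivity of \cite{TWZ} and the Schur-positivity of \cite{SW}.

The first expansion adapts two existing ideas. Carlsson--Mellit \cite{CM} used Hecke operators to permute prescribed labels on a partial Dyck path. Kato \cite{Kato} realized the symmetric case on the affine Grassmannian; see also Kamnitzer \cite{Kamnitzer} and the Hecke algebra formula of Hikita \cite{Hikita-qt}. The second expansion does not involve graphs. We prove it by writing each slide coefficient of $\C_a$ as a sum of antispherical Kazhdan--Lusztig polynomials, using a theorem of Riche--Williamson \cite{RW}.

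The theorem also gives information about keys and Demazure atoms. In Theorem~\ref{thm:keys} we prove the Haglund--Wilson conjecture for $r\le 4$ and graphs of any size, and show that this range is optimal. In Theorem~\ref{thm:atoms} we prove atom-positivity, for every $r$, unless the graph has both a clique and an independent set of size four. We have not settled atom-positivity for all $D$.

\smallskip

\textbf{Outline of the paper:} Section~\ref{sec:background} fixes notation and states the results that we quote. Section~\ref{sec:slides} proves that $\C_a$ is slide-positive. Section~\ref{sec:main} completes the proof of the main theorem and gives the applications to keys and atoms. Section~\ref{sec:final} lists what remains open.

\section{Background}\label{sec:background}

We write $[n]=\{1,\dots,n\}$ and $\N=\{0,1,\dots\}$. For $a\in\Z^r$, put $x^a=x_1^{a_1}\cdots x_r^{a_r}$, $|a|=a_1+\dots+a_r$, $\supp(a)=\{i: a_i\ne0\}$ and
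\[
\inv(a)=|\{(i,j): i<j,\ a_i>a_j\}|.
\]
The weakly decreasing rearrangement of $a$ is $a^+$. We denote the coefficient of $x^a$ in $f$ by $[x^a]f$, and similarly for other bases. An expansion is \emph{positive} if its coefficients lie in $\N[t^{\pm1}]$. For weakly decreasing $\lambda\in\Z^r$, we let $s_\lambda$ be the Schur Laurent polynomial in $x_1,\dots,x_r$.

\subsection{Partial Dyck paths and colorings}

Let $P_{n,r}$ consist of the north-east lattice paths from $(0,r)$ to $(n+r,n+r)$ that never go below the diagonal. We encode $D\in P_{n,r}$ by the abscissas $m_1\le\dots\le m_n$ of its north steps, so that $0\le m_i<r+i$. The \emph{Dyck graph} $G_D=([n],E_D)$ and the \emph{restriction} $\rho_D$ of \cite{TWZ} are then given by
\[
E_D=\{\{j,i\}: 1\le j<i\le n,\ m_i<r+j\},\qquad \rho_D(i)=\min(m_i,r).
\]
A \emph{descent} of a coloring $f$ is an edge $\{j,i\}$ with $j<i$ and $f(j)>f(i)$. The \emph{chromatic nonsymmetric polynomial} is
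\begin{equation}
\X_D=\sum_f t^{\des(f)}x_{f(1)}\cdots x_{f(n)},
\end{equation}
summed over the proper colorings of $G_D$ with $1\le f(i)\le\rho_D(i)$ for all $i$. A vertex $i$ is \emph{restricted} if $\rho_D(i)<r$. The restricted vertices form an initial segment of $[n]$ and a clique of $G_D$.

\subsection{Slides, keys and atoms}

Let $b\in\N^r$ and $\Sigma_i(b)=b_1+\dots+b_i$. The \emph{slide polynomial} $\F_b$ \cite{AS} is the sum of the monomials $x^c$, $c\in\N^r$, such that the sequence of nonzero parts of $c$ refines that of $b$, and $\Sigma_i(c)\ge\Sigma_i(b)$ for all $i$. Equivalently, $|c|=|b|$ and
\begin{equation}\label{eq:slide}
\Sigma_i(b)\in\{\Sigma_1(c),\dots,\Sigma_i(c)\}\quad\text{for all }i\in\supp(b).
\end{equation}

Let $\partial_if=(f-s_if)/(x_i-x_{i+1})$, where $s_i$ exchanges $x_i$ and $x_{i+1}$. The \emph{key polynomials} and \emph{Demazure atoms} are defined by $\kappa_a=\A_a=x^a$ for weakly decreasing $a\in\N^r$, and
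\[
\kappa_{s_ia}=\partial_i(x_i\kappa_a),\qquad \A_{s_ia}=x_{i+1}\partial_i\A_a\qquad\text{if }a_i>a_{i+1}.
\]
Each of the three families is a basis of $\Z[x_1,\dots,x_r]$. For $a\in\{0,1\}^r$, both $\kappa_a$ and $\F_a$ are the flagged elementary polynomial with flag $\supp(a)$. We use three known facts.
\begin{enumerate}
\item[(A1)] $\kappa_a=\sum_b\A_b$, where $b$ runs over the rearrangements of $a$ that lie between $a^+$ and $a$ in Bruhat order \cite{LS}.
\item[(A2)] For a partition $\lambda$, the product $s_\lambda\kappa_a$ is key-positive and $s_\lambda\A_a$ is atom-positive \cite{HLMW}.
\item[(A3)] If $\mathbf 1=(1,\dots,1)$ and $N\ge\max a$, then every polynomial $f$ satisfies
\[
[\A_a]f=[x^{N\mathbf 1}]\,f\,\kappa_{N\mathbf 1-a}\prod_{i<j}(1-x_i/x_j).
\]
This is the duality of Fu--Lascoux \cite{FL}, in the form given in \cite[Section~2]{Hodges}.
\end{enumerate}

\subsection{The polynomial representation}

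Assume $r\ge2$ and put $t=v^2$. The extended affine symmetric group $W=\Z^r\rtimes S_r$ acts on $\Z^r$, and $\tau_a\in W$ denotes translation by $a$. The group is generated by $s_1,\dots,s_{r-1}$ and the element of length zero
\[
\omega(a_1,\dots,a_r)=(a_r+1,a_1,\dots,a_{r-1}).
\]
We have $\omega s_i\omega^{-1}=s_{i+1}$, with indices modulo $r$. Let $w_a$ be the shortest element of $W$ sending $0$ to $a$. Then
\begin{equation}\label{eq:length}
\ell(w_a)=\sum_{i<j}|a_i-a_j|-\inv(a),
\end{equation}
and $w_a=\tau_a$ if $a$ is weakly increasing. If $w_b\le w_a$ in Bruhat order, then $b^+\le a^+$ in dominance order.

The Hecke algebra $\He$ has a $\Z[v^{\pm1}]$-basis $\{H_w\}_{w\in W}$. It satisfies $H_wH_{w'}=H_{ww'}$ when lengths add, and $(H_i-v)(H_i+v^{-1})=0$ for $H_i=H_{s_i}$. Its bar involution sends $v$ to $v^{-1}$ and $H_w$ to $H_{w^{-1}}^{-1}$. Let $\He_0$ be the subalgebra generated by $H_1,\dots,H_{r-1}$.

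By the Bernstein presentation \cite{Lusztig89}, $\He$ contains the ring $\Pol=\Z[v^{\pm1}][x_1^{\pm1},\dots,x_r^{\pm1}]$, with $x^a=H_{\tau_a}$ for weakly increasing $a$. For $1\le i<r$, the element $H_i$ commutes with every $s_i$-invariant element of $\Pol$, and
\begin{equation}\label{eq:bernstein}
H_ix_iH_i=x_{i+1},\qquad H_\omega=x_1H_1\cdots H_{r-1}.
\end{equation}
The $\He$-module induced from the character $H_i\mapsto v$ of $\He_0$ is thereby identified with $\Pol$. Put $T_u=v^{\ell(u)}H_u$ for $u\in S_r$. Every $f\in\Pol$ is uniquely of the form $A+x_iB$ with $A$ and $B$ invariant under $s_i$; here $B=\partial_if$. By \eqref{eq:bernstein},
\begin{equation}\label{eq:T}
T_i(A+x_iB)=tA+x_{i+1}B.
\end{equation}
In particular, $T_if=tf$ if and only if $s_if=f$. The exponents of the monomials of $T_i^{\pm1}x^c$ lie on the segment joining $c$ to $s_ic$.

\subsection{Kazhdan--Lusztig bases}

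The elements $M_a=H_{w_a}\cdot1$, $a\in\Z^r$, form a basis of $\Pol$. Define $\overline{h\cdot1}=\overline h\cdot 1$. The \emph{Kazhdan--Lusztig basis element} $\uM_a$ is the unique bar-invariant element of $M_a+\sum_b v^{-1}\Z[v^{-1}]M_b$. The coefficient of $M_b$ in $\uM_a$ lies in $v^{\ell(w_b)-\ell(w_a)}\Z[t]$, and vanishes unless $w_b\le w_a$ \cite{KL,Soergel}. We normalize by
\[
\C_a\coloneqq v^{-\inv(a)}\uM_a .
\]

\begin{lemma}\label{lem:triangular}
The coefficients of $\C_a$ lie in $\Z[t^{\pm1}]$, and $[x^a]\C_a=1$. For every $d\in\N$, the $\C_a$ with $a\in\{0,\dots,d\}^r$ form a $\Z[t^{\pm1}]$-basis of the polynomials of degree at most $d$ in each variable.
\end{lemma}

\begin{proof}
We have $M_a=x^a$ for weakly increasing $a$. If $a_i<a_{i+1}$, then $M_{s_ia}=vT_i^{-1}M_a$ by \eqref{eq:length}, and \eqref{eq:T} gives $T_i^{-1}x^a=x^{s_ia}+(1-t^{-1})\sum_c x^c$, where $c$ runs over the lattice points strictly between $a$ and $s_ia$. By induction, $v^{-\inv(a)}M_a-x^a$ is a $\Z[t^{\pm1}]$-combination of monomials $x^c$ with $c^+<a^+$. By \eqref{eq:length}, the parity of $\ell(w_a)+\inv(a)$ depends only on $|a|$. So the transition from the $v^{-\inv(a)}M_a$ to the $\C_a$ is also unitriangular over $\Z[t^{\pm1}]$. Finally, if $a\in\{0,\dots,d\}^r$ and $c^+\le a^+$, then $c\in\{0,\dots,d\}^r$.
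\end{proof}

Given $a\in\Z^r$, list the positions as $i_1,\dots,i_r$ in increasing order of $a_i$, breaking ties from left to right. Define $b\in\N^r$ by
\begin{equation}\label{eq:primitive}
b_{i_k}=|\{j<k: i_{j+1}<i_j\}|,
\end{equation}
and put $\lambda=(a-b)^+$. We call $b$ the \emph{primitive part} of $a$, and we call the $r!$ vectors that arise in this way \emph{primitive}. The map $a\mapsto(\lambda,b)$ is a bijection from $\Z^r$ to the pairs consisting of a weakly decreasing vector and a primitive vector. Moreover, $a\in\N^r$ if and only if $\lambda$ is a partition.

Let $\mathbb U$ be the set of finite sums of the quantum integers $v^{k}+v^{k-2}+\dots+v^{-k}$, $k\ge 0$. These sums are the characters of finite-dimensional $\mathfrak{sl}_2$-modules, so $\mathbb U$ is closed under multiplication. For $1\le k\le r$, put
\[
\Sy_k=\sum_{c=1}^k v^{c-k}H_{c-1}\cdots H_2H_1 .
\]

Finally, let $\mathcal N$ be the \emph{antispherical module}, induced from the character $H_i\mapsto-v^{-1}$ of $\He_0$. It has the basis $N_a=H_{w_a}\otimes1$, $a\in\Z^r$. Its bar involution and its Kazhdan--Lusztig basis $\{\uN_a\}$ are defined as for $\Pol$. Put $\zeta=(0,1,\dots,r-1)$.

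We quote the following results.
\begin{enumerate}
\item[(K1)] We have $H_\omega\uM_a=\uM_{\omega a}$. The $s_i$-invariant elements of $\Pol$ are spanned by the $\uM_a$ with $a_i\le a_{i+1}$ \cite{KL}.
\item[(K2)] If $a_2\le\dots\le a_k$, then $\Sy_k\uM_a\in\sum_b\mathbb U\,\uM_b$.
\item[(K3)] If $a\mapsto(\lambda,b)$, then $\uM_a=s_\lambda\uM_b$. As $\inv(a)=\inv(b)$, this says that $\C_a=s_\lambda\C_b$. The case $b=0$ is due to Lusztig \cite{Lusztig83} and the general case to Xi \cite{Xi}; see also \cite[Sections~3--4]{Blasiak}.
\item[(K4)] We have $\uN_a\in\sum_b\N[v^{-1}]N_b$ \cite{KT,LW}.
\item[(K5)] There is an $\He$-linear map $\varphi:\Pol\to\mathcal N$ with
$\varphi(1)=\uN_\zeta=\sum_{u\in S_r}v^{-\ell(u)}N_{u\zeta}$ \cite[Section~5]{Soergel}. It sends each $\uM_a$ to a Kazhdan--Lusztig basis element of $\mathcal N$ \cite[Section~1.6]{RW}.
\end{enumerate}

Statement (K2) is an instance of the decomposition and relative hard Lefschetz theorems \cite[6.2.5, 6.2.10]{BBD}, under the usual dictionary between sheaves and Hecke algebras \cite{Springer}. Indeed, $\uM_a$ is the class of the intersection complex of a Schubert variety $Z_a$ in the affine Grassmannian. Let $P'\subseteq P$ be the parahoric subgroups attached to $\{s_2,\dots,s_{k-1}\}\subseteq\{s_1,\dots,s_{k-1}\}$. The hypothesis says that $Z_a$ is $P'$-stable, and $\Sy_k\uM_a$ is the class of the direct image of the intersection complex of the projective variety $P\times^{P'}Z_a$.

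The sources for (K5) use right modules, and their $v$ is our $v^{-1}$. Statements made for $SL_r$ carry over to $GL_r$, because the central element $H_\omega^r=x_1\cdots x_r$ adds $\mathbf 1$ to every index.

\section{Slide-positivity of $\C_a$}\label{sec:slides}

For $p,q\in\Z^r$, define a linear functional on $\Pol$ by
\begin{equation}\label{eq:Delta}
\Delta_{p,q}(f)=[x^p]\,f\det\bigl(x_i^{q_j}\bigr)
=\sum_{\sigma\in S_r}\sgn(\sigma)\bigl[x_1^{p_1-q_{\sigma(1)}}\cdots x_r^{p_r-q_{\sigma(r)}}\bigr]f .
\end{equation}
When $f$ is a product $f_1(x_1)\cdots f_r(x_r)$, this is a determinant of flagged Jacobi--Trudi type. A pair $(p,u)\in\Z^r\times S_r$ is \emph{admissible} if $p$ is weakly increasing and $p_i<p_{i+1}$ whenever $\ell(s_iu)<\ell(u)$. We say that $f$ is \emph{minor-positive} if
\[
\Delta_{p,q}(T_uf)\in\N[t^{\pm1}]
\]
for all admissible $(p,u)$ and all strictly increasing $q$. Slide-positivity will need only $u=\mathrm{id}$; the other permutations are used in Section~\ref{subsec:atoms}.

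\begin{proposition}\label{prop:minor}
Every $\C_a$ is minor-positive.
\end{proposition}

\begin{proof}
Let $\varepsilon=\Delta_{0,\zeta}$, so that $\varepsilon(f)$ is the constant term of $f\prod_{i<j}(x_j-x_i)$. Since $\varepsilon(s_if)=-\varepsilon(f)$, equation \eqref{eq:T} gives $\varepsilon(T_if)=-\varepsilon(f)$. Thus, for $1\le i<r$ and weakly increasing $p$,
\begin{equation}\label{eq:eps}
\varepsilon(H_i^{-1}f)=-v\,\varepsilon(f),\qquad
\varepsilon(x^{-p})=\begin{cases}1&p=\zeta,\\0&p\ne\zeta.\end{cases}
\end{equation}
These two properties determine a $\Z[v^{\pm1}]$-linear functional on $\Pol$. Indeed, $H_{s_iw}=H_i^{\pm1}H_w$ and $H_{ws_i}=H_wH_i^{\pm1}$, so $\He=\sum_p\He_0H_{\tau_{-p}}\He_0$, with $p$ weakly increasing. Applying the bar involution gives $\He=\sum_p\He_0x^{-p}\He_0$, and hence $\Pol=\sum_p\He_0\cdot x^{-p}$.

Give $\mathcal N$ the bilinear form for which the $N_b$ are orthonormal. In this basis $H_\omega$ acts by a permutation matrix, and each $H_i$ acts by a direct sum of the symmetric blocks
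$\left(\begin{smallmatrix}0&1\\1&v-v^{-1}\end{smallmatrix}\right)$ and $(-v^{-1})$. Hence $H_{w^{-1}}$ is adjoint to $H_w$. Define the linear functional
\[
\varepsilon'(f)=\overline{\bigl\langle N_0,\overline{\varphi(f)}\bigr\rangle}.
\]
As $\overline{H_w^{-1}}=H_{w^{-1}}$, we have
\begin{equation}\label{eq:adjoint}
\varepsilon'(H_w^{-1}f)=\overline{\bigl\langle H_wN_0,\overline{\varphi(f)}\bigr\rangle}\qquad(w\in W).
\end{equation}
Taking $w=s_i$ shows that $\varepsilon'$ has the first property in \eqref{eq:eps}. Taking $w=\tau_p$ and $f=1$, and using the formula for $\varphi(1)$ in (K5), shows that it has the second. Therefore $\varepsilon'=\varepsilon$. Now \eqref{eq:adjoint}, (K4) and (K5) give
\begin{equation}\label{eq:antispherical}
\varepsilon(H_{w_b}^{-1}\uM_c)=\overline{\langle N_b,\varphi(\uM_c)\rangle}\in\N[v]\qquad(b,c\in\Z^r).
\end{equation}

Let $(p,u)$ be admissible and put $b=u^{-1}p=(p_{u(1)},\dots,p_{u(r)})$. Admissibility gives $\inv(b)=\ell(u)$, so $\ell(u)+\ell(w_b)=\ell(w_p)$ by \eqref{eq:length}. Since $uw_b$ sends $0$ to $p$, it equals $w_p=\tau_p$. Thus $x^{-p}H_u=H_{w_b}^{-1}$.

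Let $q$ be strictly increasing and put $\lambda=(q-\zeta)^+$. Then $\det(x_i^{q_j})=s_\lambda\prod_{i<j}(x_j-x_i)$, and $s_\lambda$ commutes with $T_u$. Consequently
\[
\Delta_{p,q}(T_u\C_a)=\varepsilon(x^{-p}s_\lambda T_u\C_a)=v^{\ell(u)-\inv(a)}\,\varepsilon\bigl(H_{w_b}^{-1}(s_\lambda\uM_a)\bigr).
\]
By (K3) and the Littlewood--Richardson rule, $s_\lambda\uM_a$ is a sum of elements $\uM_c$. So the right side has nonnegative coefficients by \eqref{eq:antispherical}. The left side lies in $\Z[t^{\pm1}]$ by Lemma~\ref{lem:triangular}.
\end{proof}

Next we show that each slide coefficient is one of the functionals \eqref{eq:Delta}.

\begin{lemma}\label{lem:slide-coefficient}
For $a\in\N^r$, put $p_i=\Sigma_i(a)+|\{j<i:a_j=0\}|$ and $q_i=p_i-a_i$. Then $p$ is weakly increasing, $q$ is strictly increasing, and $[\F_a]f=\Delta_{p,q}(f)$ for every polynomial $f$.
\end{lemma}

\begin{proof}
We have $q_{i+1}=p_i$ if $a_i>0$, and $q_{i+1}=p_i+1$ if $a_i=0$. This gives the monotonicity claims.

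As $f$ is a polynomial, a permutation $\sigma$ contributes to \eqref{eq:Delta} only if, for each $i$, either $\sigma(i)\le i$, or $\sigma(i)=i+1$ and $a_i>0$. Such a $\sigma$ is a product of cycles on intervals. It is determined by $J=\{i:\sigma(i)=i+1\}$, which can be any subset of $S=\supp(a)\setminus\{r\}$. Hence
\begin{equation}\label{eq:J}
\Delta_{p,q}(f)=\sum_{J\subseteq S}(-1)^{|J|}[x^{a^J}]f,
\end{equation}
where $a^J$ is defined by $a^J_j=0$ for $j\in J$ and $\Sigma_j(a^J)=\Sigma_j(a)$ for $j\notin J$.

It remains to show that \eqref{eq:J} takes the value $1$ on $\F_a$ and vanishes on every other $\F_b$. We may assume $|b|=|a|$. For $i\in\supp(b)$, let
\[
I_i=\{j\le i:\Sigma_j(a)=\Sigma_i(b)\}.
\]
By \eqref{eq:slide}, $x^{a^J}$ occurs in $\F_b$ if and only if no $I_i$ is contained in $J$. If some $I_i$ is empty, then $b\ne a$ and the sum vanishes.

Otherwise each $I_i$ is an interval, and its first element $\gamma(i)$ is its only element in $\supp(a)$. The condition $I_i\not\subseteq J$ is automatic if $|I_i|>1$, and says that $\gamma(i)\notin J$ if $|I_i|=1$. Thus the sum is $1$ if
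\begin{equation}\label{eq:cover}
\text{every element of $S$ equals $\gamma(i)$ for some $i$ with $|I_i|=1$,}
\end{equation}
and is $0$ otherwise. If $b=a$, then $I_i=\{i\}$ and \eqref{eq:cover} holds.

Conversely, assume \eqref{eq:cover}. The map $\gamma:\supp(b)\to\supp(a)$ is strictly increasing, sends the last element to the last element, and has $S$ in its image. So it is a bijection. Suppose that $\gamma(i)<i$ for some $i$, and take the largest such $i$. Then $\gamma(i)\in S$, so $|I_i|=1$, which forces $a_{\gamma(i)+1}>0$. Hence $\gamma(i)+1=\gamma(i')$ for some $i'>i$. But then $\gamma(i')\le i<i'$, contrary to the choice of $i$. So $\gamma$ is the identity, and $b=a$.
\end{proof}

\begin{theorem}\label{thm:C-slide}
For every $a\in\N^r$, the polynomial $\C_a$ is slide-positive.
\end{theorem}

\begin{proof}
It is a polynomial by Lemma~\ref{lem:triangular}. Combine Lemma~\ref{lem:slide-coefficient} with the case $u=\mathrm{id}$ of Proposition~\ref{prop:minor}.
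\end{proof}

For example, $\C_{210}=\F_{210}+t^{-1}\F_{111}$ and $\C_{20}=s_1x_1=\F_{20}+\F_{11}$. Since $\F_{20}=\C_{20}-\C_{11}$, positivity in the basis $\{\C_a\}$ is strictly stronger than slide-positivity.

\section{Kazhdan--Lusztig positivity of $\X_D$}\label{sec:main}

We first replace the restriction by precolored vertices. For $D\in P_{n,r}$, let $\widehat G_D$ be the graph on $[r+n]$ with edges $\{j,r+i\}$ for $i\in[n]$ and $m_i<j<r+i$. For $\sigma\in S_r$, put
\[
Y_D^\sigma=\sum_f t^{\des(f)}x_{f(r+1)}\cdots x_{f(r+n)},
\]
summed over the proper colorings $f:[r+n]\to[r]$ of $\widehat G_D$ with $f(j)=\sigma(j)$ for $j\le r$. Write $Y_D=Y_D^{\mathrm{id}}$. The number of edges meeting $[r]$ is
\[
z_D=\sum_{i=1}^n(r-\rho_D(i)).
\]
When $\sigma=\mathrm{id}$ these edges impose the restriction $\rho_D$, and all of them are descents. Thus
\begin{equation}\label{eq:YX}
Y_D=t^{z_D}\X_D .
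\end{equation}
The next two lemmas are versions, for proper colorings, of computations of Carlsson--Mellit \cite[Section~4]{CM}.

\begin{lemma}\label{lem:swap}
If $\sigma^{-1}(i)<\sigma^{-1}(i+1)$, then $Y_D^{s_i\sigma}=t^{-1}T_iY_D^\sigma$. Consequently $Y_D$ is symmetric in $x_1,\dots,x_{m_1}$.
\end{lemma}

\begin{proof}
Put $j=\sigma^{-1}(i)$ and $j'=\sigma^{-1}(i+1)$. Fix the set $U$ of vertices greater than $r$ that are colored $i$ or $i+1$, and fix the colors of the other vertices greater than $r$. This decides which edges are descents, except for the edges inside $U\cup\{j,j'\}$. We compare the remaining contributions to $Y_D^\sigma$ and $Y_D^{s_i\sigma}$.

A neighbor of $j$ in $U$ is also a neighbor of $j'$. If there is one, or if $U\cup\{j'\}$ contains a triangle, then both contributions vanish. Otherwise every edge inside $U\cup\{j'\}$ joins consecutive elements of this set, because an edge passing over a third element would create a triangle. So the components are increasing paths, on which the two colors alternate.

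Put $y=tx_ix_{i+1}$. A component avoiding $j'$ contributes $(1+t^{-1})y^k$ if it has $2k$ vertices, and $(x_i+x_{i+1})y^k$ if it has $2k+1$. These factors are $s_i$-invariant, and are the same for $\sigma$ and $s_i\sigma$. If the component of $j'$ has $2k$ edges, it contributes $y^k$ to both sums. If it has $2k+1$ edges, it contributes $tx_iy^k$ for $\sigma$ and $x_{i+1}y^k$ for $s_i\sigma$. The first claim follows from \eqref{eq:T}.

If $i<m_1$, then the vertices $i$ and $i+1$ are isolated. So $Y_D^{s_i}=Y_D$, and hence $T_iY_D=tY_D$.
\end{proof}

\begin{lemma}\label{lem:recursion}
Suppose that $n\ge1$ and $k=m_1\ge1$. Let $D'\in P_{n-1,r}$ be encoded by $(m_2-1,\dots,m_n-1)$. Then
\[
Y_D=v^{r-k}\,\Sy_kH_\omega Y_{D'}.
\]
\end{lemma}

\begin{proof}
The vertex $r+1$ receives a color $c\le k$, and its $r-k$ edges to $[r]$ are descents. Delete these edges and the isolated vertex $c$, and regard $r+1$ as precolored. What remains is $\widehat G_{D'}$ with the precoloring
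\[
(1,\dots,c-1,c+1,\dots,r,c)=s_cs_{c+1}\cdots s_{r-1}.
\]
Applying Lemma~\ref{lem:swap} $r-c$ times, we obtain
\[
Y_D=t^{r-k}\sum_{c=1}^k v^{c-r}x_cH_c\cdots H_{r-1}Y_{D'}.
\]
By \eqref{eq:bernstein}, $x_cH_c\cdots H_{r-1}=H_{c-1}\cdots H_1H_\omega$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $D\in P_{n,r}$ there are unique expansions
\begin{equation}\label{eq:main}
\X_D=\sum_{a\in\N^r}c_{D,a}(t)\,\C_a=\sum_{b\text{ primitive}}g_{D,b}\,\C_b
\end{equation}
with $g_{D,b}$ symmetric in $x_1,\dots,x_r$. They have the following properties.
\begin{enumerate}
\item Each $c_{D,a}$ lies in $\N[t]$, and is palindromic and unimodal with center $\frac12\bigl(|E_D|-z_D+\inv(a)\bigr)$.
\item Each $g_{D,b}$ is a Schur-positive polynomial.
\item Each $\C_a$ is slide-positive and minor-positive, and therefore so is $\X_D$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:triangular} and (K3), the expansions exist and are unique, with $c_{D,a}\in\Z[t^{\pm1}]$. The coefficient of $s_\lambda$ in $g_{D,b}$ is $c_{D,a}$, where $a\mapsto(\lambda,b)$.

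Let $e(D)=|E_D|+z_D$ be the number of edges of $\widehat G_D$. We prove by induction on $n$ that
\begin{equation}\label{eq:induction}
v^{-e(D)}Y_D\in\sum_a\mathbb U\,\uM_a .
\end{equation}
If $n=0$, then $Y_D=1=\uM_0$. If $m_1=0$, then $Y_D=0$. Otherwise, in the notation of Lemma~\ref{lem:recursion}, we have $e(D)=e(D')+r-k$ and
\[
v^{-e(D)}Y_D=\Sy_kH_\omega\bigl(v^{-e(D')}Y_{D'}\bigr).
\]
By Lemma~\ref{lem:swap}, $Y_{D'}$ is symmetric in $x_1,\dots,x_{k-1}$. By (K1), each $\uM_a$ occurring in it has $a_1\le\dots\le a_{k-1}$. So $H_\omega\uM_a=\uM_{\omega a}$ satisfies the hypothesis of (K2), and \eqref{eq:induction} follows.

By \eqref{eq:YX} and \eqref{eq:induction}, $c_{D,a}\in v^{|E_D|-z_D+\inv(a)}\,\mathbb U$. Since $c_{D,a}$ involves only even powers of $v$, it is a nonnegative, palindromic and unimodal Laurent polynomial in $t$ with the stated center. This gives (2), and it gives (3) in view of Proposition~\ref{prop:minor} and Theorem~\ref{thm:C-slide}. Finally, every $\C_{a'}$ in \eqref{eq:main} is monomial-positive and $[x^a]\C_a=1$. So $c_{D,a}$ is bounded coefficientwise by $[x^a]\X_D\in\N[t]$, and has no negative powers of $t$.
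\end{proof}

If no vertex is restricted, then $\X_D$ is the chromatic quasisymmetric function of $G_D$ in $r$ variables. It is symmetric by Lemma~\ref{lem:swap}, so $\X_D=g_{D,0}$ and \eqref{eq:main} is its Schur expansion.

For a nonsymmetric example, take the path $D\in P_{3,3}$ encoded by $(1,3,4)$, which is worked out in \cite{TWZ}. Here $E_D=\{12,23\}$ and $\rho_D=(1,3,3)$. We have
\[
\X_D=t\,\C_{201}+\C_{111}=t\,s_{11}\,x_1+s_{111}.
\]
Substituting $\C_{201}=\F_{201}+\F_{111}$ and $\C_{111}=\F_{111}$ gives the slide expansion $t\F_{201}+(1+t)\F_{111}$ found there.

The graph limits which primitive vectors can occur in \eqref{eq:main}. Let $d(D)$ be the smaller of the independence number of $G_D$ and the number of restricted vertices.

\begin{lemma}\label{lem:support}
If $g_{D,b}\ne0$, then $\max b\le d(D)$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\Pol$ be the ring of symmetric Laurent polynomials. Let $\Pol_d$ be the $\Lambda$-span of the $\C_b$ with $b$ primitive and $\max b\le d$. The primitive part of $a\in\N^r$ is at most $a$ in each coordinate. So by Lemma~\ref{lem:triangular} and (K3), $\Pol_d$ is also the $\Lambda$-span of the $x^a$ with $a\in\{0,\dots,d\}^r$. In particular, $\Pol_d$ is stable under $\He_0$. Color classes are independent sets, so $\X_D\in\Pol_d$ when $d$ is the independence number.

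Now let $d$ be the number of restricted vertices. We may assume $\X_D\ne0$, so that $d<r$. Applying Lemma~\ref{lem:recursion} $d$ times expresses $Y_D$, up to a power of $v$, as
\[
\Sy_{k_1}H_\omega\cdots\Sy_{k_d}H_\omega Y_{D''},\qquad k_i=m_i-i+1,
\]
where $D''$ is encoded by $(m_{d+1}-d,\dots,m_n-d)$. For $i\le d$, the element $H_\omega^{i-1}\Sy_{k_i}H_\omega^{1-i}$ involves only the $H_j$ with $i\le j<m_i<r$. Hence $Y_D\in\He_0\cdot H_\omega^dY_{D''}$.

The entries encoding $D''$ are at least $r-d$, so $Y_{D''}$ is symmetric in $x_1,\dots,x_{r-d}$. By (K1), $H_\omega^dY_{D''}$ involves only $\uM_a$ with $a_{d+1}\le\dots\le a_r$. For such an $a$, the positions $d+1,\dots,r$ occur in increasing order in the list $i_1,\dots,i_r$ of \eqref{eq:primitive}. Thus $i_{j+1}<i_j$ forces $i_{j+1}\le d$, and the primitive part of $a$ has entries at most $d$. So $H_\omega^dY_{D''}\in\Pol_d$, and hence $Y_D\in\Pol_d$.
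\end{proof}

\subsection{Key expansions}

By Theorem~\ref{thm:main} and (A2), key-positivity of the $r!$ polynomials $\C_b$ with $b$ primitive implies key-positivity of every $\X_D$ in $r$ variables. This turns the following statement into a finite computation.

\begin{theorem}\label{thm:keys}
Let $r\ge1$. The polynomial $\X_D$ is key-positive for all $n$ and all $D\in P_{n,r}$ if and only if $r\le4$. For every $r$, it is key-positive when at most one vertex is restricted.
\end{theorem}

\begin{proof}
Adding $1$ to every $m_i$ turns $D\in P_{n,r}$ into a path $D^+\in P_{n,r+1}$ with $\X_{D^+}(0,x_1,\dots,x_r)=\X_D$. The same substitution sends $\kappa_a$ to $\kappa_{(a_2,\dots,a_{r+1})}$ if $a_1=0$, and to $0$ otherwise; this follows from (A1) and Lemma~\ref{lem:faces}(1) below. So for the first claim it suffices to treat $r=4$ and $r=5$.

\smallskip
\emph{The case $r=4$.} Put $C_i=H_i+v^{-1}$, which is bar-invariant. We have $C_iM_a=M_{s_ia}+v^{-1}M_a$ if $a_i>a_{i+1}$, and $C_iM_a=(v+v^{-1})M_a$ if $a_i=a_{i+1}$. Starting from $\uM_{0000}=1$ and using $H_\omega\uM_a=\uM_{\omega a}$, we find successively
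\begin{gather*}
\uM_{0100}=C_1\uM_{1000},\qquad
\uM_{0010}=C_2\uM_{0100}-\uM_{1000},\qquad
\uM_{0110}=C_1\uM_{1010}-\uM_{1100},\\
\uM_{0101}=C_1\uM_{1001},\qquad
\uM_{0210}=C_1\uM_{2010}-\uM_{1110}.
\end{gather*}
In each case the right side is bar-invariant, and the two rules for $C_iM_a$ show that its lower coefficients lie in $v^{-1}\Z[v^{-1}]$.

Every primitive vector is obtained from one of $0000$, $0100$, $0010$, $0110$, $0101$, $0210$ by applying $\omega$ at most three times. Up to a power of $t$, we have $\C_{\omega a}=x_1T_1T_2T_3\C_a$. Computing with \eqref{eq:T} gives $\C_b=\kappa_b$ for all primitive $b\in\{0,1\}^4$ other than $0101$. The remaining thirteen polynomials are
\begin{align*}
\C_{2110}&=\kappa_{2110}+t^{-2}\kappa_{1111},&
\C_{2010}&=\kappa_{2010}+\kappa_{1110}+t^{-1}\kappa_{1011},\\
\C_{2100}&=\kappa_{2100}+t^{-1}\kappa_{1101},&
\C_{1201}&=\kappa_{1201}+(1+t^{-1})\kappa_{1111},\\
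\C_{1210}&=\kappa_{1210}+t^{-1}\kappa_{1111},&
\C_{2120}&=\kappa_{2120}+\kappa_{2111}+t^{-1}\kappa_{1121},\\
\C_{2101}&=\kappa_{2101}+t^{-1}\kappa_{1111},&
\C_{0210}&=\kappa_{0210}+\kappa_{1101}+t^{-1}\kappa_{0111},\\
\C_{2210}&=\kappa_{2210}+t^{-1}\kappa_{1211},&
\C_{1021}&=\kappa_{1021}+t\,\kappa_{2110}+2\kappa_{1111},\\
\C_{0101}&=\kappa_{0101}+t\,\kappa_{1100},&
\C_{2102}&=\kappa_{2102}+\kappa_{1211}+t^{-1}\kappa_{1112},
\end{align*}
and
\[
\C_{3210}=\kappa_{3210}+t^{-1}(\kappa_{3111}+\kappa_{2220}+\kappa_{2121}+\kappa_{2211})+t^{-2}\kappa_{1212}.
\]
All are key-positive. So $\X_D$ is key-positive by Theorem~\ref{thm:main}(2) and (A2).

\smallskip
\emph{The case $r=5$.} Failure of key-positivity on six vertices was discovered in \cite{TWZ}; we record an instance in five variables. Let $D\in P_{6,5}$ be encoded by $(1,3,4,5,7,9)$. Then $\rho_D=(1,3,4,5,5,5)$, and $G_D$ is the union of the cliques $\{1,2,3,4\}$, $\{3,4,5\}$ and $\{5,6\}$. Every coloring has $f(1)=1$. There are $36$ colorings with three descents:
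\[
\begin{array}{c|l@{\qquad}c|l}
f(2)f(3)f(4)&f(5)f(6)&f(2)f(3)f(4)&f(5)f(6)\\ \hline
234&21&243&12,13,14,15,23,24,25\\
235&21&324&12,13,14,15,31,32\\
245&21,31,32&325&12,13,14,15,31,32,41,42,43\\
345&21,31,32&342&34,35,51,52,53,54
\end{array}
\]
Summing their monomials gives
\begin{equation}\label{eq:counterexample}
[t^3]\X_D=\kappa_{20211}+\kappa_{21102}+\kappa_{12201}-\kappa_{21201}+\kappa_{11220}+\kappa_{11121}+3\kappa_{11211}+\kappa_{21111}.
\end{equation}

\smallskip
\emph{At most one restricted vertex.} By Lemma~\ref{lem:support}, only vectors $b\in\{0,1\}^r$ occur in \eqref{eq:main}. Such a $\C_b$ is multilinear and slide-positive. So it is a positive combination of polynomials $\F_a=\kappa_a$ with $a\in\{0,1\}^r$, and (A2) applies again.
\end{proof}

\subsection{Atom expansions}\label{subsec:atoms}

Let $R_j^ef$ be the coefficient of $x_j^e$ in $f$, with the remaining variables renamed $x_1,\dots,x_{r-1}$ in order. Let $a\setminus j$ be the vector $a$ with its $j$th entry deleted.

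\begin{lemma}\label{lem:faces}
Let $d\in\N$, $e\in\{0,d\}$ and $j\in[r]$.
\begin{enumerate}
\item For $a\in\{0,\dots,d\}^r$, we have $R_j^e\A_a=\A_{a\setminus j}$ if $a_j=e$, and $R_j^e\A_a=0$ otherwise.
\item If $f$ is a minor-positive polynomial of degree at most $d$ in each variable, then $R_j^ef$ is minor-positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e=0$. The claim is clear for weakly decreasing $a$. Suppose that it holds for $a$, and that $a_i>a_{i+1}$. The operator $\theta_i=x_{i+1}\partial_i$ satisfies
\[
R^0_{i+1}\theta_i=0,\qquad R^0_i\theta_i=R^0_{i+1}-R^0_i,
\]
and it commutes with the other $R_j^0$ up to the renaming of variables. Since $a_i>0$, we have $R_i^0\A_a=0$. The claim for $\A_{s_ia}=\theta_i\A_a$ follows.

For $e=d$, apply the involution $f\mapsto(x_1\cdots x_r)^df(x_r^{-1},\dots,x_1^{-1})$. It conjugates $\theta_i$ to $\theta_{r-i}$, so it sends $\A_a$ to $\A_{(d-a_r,\dots,d-a_1)}$.

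(2) If $A+x_iB$ as in \eqref{eq:T} is a polynomial of degree at most $d$ in each variable, then $B$ is a polynomial of degree less than $d$ in each of $x_i$ and $x_{i+1}$. On such polynomials, \eqref{eq:T} gives $R^0_{i+1}T_i=tR_i^0$ and $R_i^dT_i=tR^d_{i+1}$. Hence
\[
R_j^0f=t^{j-r}R_r^0T_{r-1}\cdots T_jf,\qquad R_j^df=t^{1-j}R_1^dT_1\cdots T_{j-1}f.
\]

Let $(p',u')\in\Z^{r-1}\times S_{r-1}$ be admissible, let $q'\in\Z^{r-1}$ be strictly increasing, and let $N$ be large. Put $p=(p',N)$, $q=(q',N)$ and $u=u's_{r-1}\cdots s_j$. The element $s_{r-1}\cdots s_j$ is the shortest in the coset $S_{r-1}u$. So $T_u=T_{u'}T_{r-1}\cdots T_j$, and $(p,u)$ is admissible. Only permutations fixing $r$ contribute to $\Delta_{p,q}(T_uf)$. Therefore
\[
\Delta_{p',q'}(T_{u'}R_j^0f)=t^{j-r}\Delta_{p,q}(T_uf)\in\N[t^{\pm1}].
\]
For $R_j^d$, argue in the same way with $p=(d-N,p')$, $q=(-N,q')$ and $u=(1\times u')s_1\cdots s_{j-1}$.
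\end{proof}

\begin{lemma}\label{lem:cubic}
A minor-positive polynomial $f$ of degree at most $3$ in each variable is atom-positive.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=1$, both properties say that the coefficients of $f$ are nonnegative. In general, only atoms $\A_a$ with $a\in\{0,1,2,3\}^r$ occur in $f$. If some entry $a_j=e$ is $0$ or $3$, then $[\A_a]f=[\A_{a\setminus j}]R_j^ef$ by Lemma~\ref{lem:faces}(1). This is nonnegative by Lemma~\ref{lem:faces}(2) and induction.

Otherwise $a\in\{1,2\}^r$, and $\kappa_{2\cdot\mathbf 1-a}=\sum_cx^c$ is a sum of squarefree monomials. Since $\prod_{i<j}(1-x_i/x_j)=x^{-\zeta}\det(x_i^{\zeta_j})$, formula (A3) with $N=2$ gives
\[
[\A_a]f=\sum_c\Delta_{2\cdot\mathbf 1+\zeta-c,\,\zeta}(f).
\]
Each vector $\zeta-c$ is weakly increasing, so every term is nonnegative.
\end{proof}

\begin{theorem}\label{thm:atoms}
If $d(D)\le3$, then $\X_D$ is atom-positive. In particular, this holds if $G_D$ has no independent set of size four, and it holds if $G_D$ has no clique of size four.
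\end{theorem}

\begin{proof}
By Lemma~\ref{lem:support}, only primitive vectors $b$ with $\max b\le3$ occur in \eqref{eq:main}. For these, $\C_b$ is atom-positive by Lemma~\ref{lem:triangular}, Proposition~\ref{prop:minor} and Lemma~\ref{lem:cubic}. Now apply Theorem~\ref{thm:main}(2) and (A2). For the last assertion, recall that the restricted vertices form a clique.
\end{proof}

The graph in \eqref{eq:counterexample} has independence number two, so Theorem~\ref{thm:atoms} covers cases in which key-positivity fails.

\section{Further remarks}\label{sec:final}

\begin{enumerate}
\item We have neither proved nor disproved that $\X_D$ is atom-positive for every $D$. By Theorem~\ref{thm:main} it would suffice to treat the $\C_b$ with $b$ primitive. The only such polynomial in five variables that Lemma~\ref{lem:cubic} misses is $\C_{43210}$. For all $D$, minor-positivity and (A3) do show that $[\A_a]\X_D=\Delta_{a+\zeta,\zeta}(\X_D)$ is nonnegative when $a$ is weakly increasing. Small cases may mislead here. Two related atom-positivity conjectures, for products of keys and for the flagged LLT polynomials of \cite{BHMPS}, were recently disproved by large examples \cite{Hodges,Alexandersson}.

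\item When no vertex is restricted, $g_{D,0}=\X_D$ is $e$-positive by \cite{OpenAI}. Is every $g_{D,b}$ $e$-positive? That would be a nonsymmetric form of the Shareshian--Wachs conjecture which still implies slide-positivity.

\item The slide expansion in \cite{TWZ} comes with an explicit combinatorial rule, whereas our proof that $c_{D,a}$ is nonnegative uses the decomposition theorem. We do not know a rule for $c_{D,a}$ extending the $P$-tableaux of \cite{Gasharov,SW}.
\end{enumerate}

\end{document}
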